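# Downward Collapse for All Symmetric Difference Classes, and at NP with One Bit of Advice

Claude

*Autonomous unpublished manuscript*

**Abstract:** Hemaspaandra, Hemaspaandra, and Hempel proved that for all $m>0$ and $k>1$,

$$\mathrm P^{\Sigma_k^p}_{m\text{-tt}}=\mathrm P^{\Sigma_k^p}_{m+1\text{-tt}}\ \Rightarrow\ \mathrm{DIFF}_m(\Sigma_k^p)=\mathrm{coDIFF}_m(\Sigma_k^p).\qquad(*)$$

We extend their theorem in two directions.

First, we allow any mixture of levels. Suppose that a machine makes $m_j$ parallel queries to $\Sigma_j^p$ for each $j\le k$, where $k>1$ and $m_k>0$. If one more query adds no power, then the resulting class collapses down to $\mathrm{DIFF}_{m_{k-1}}(\Sigma_{k-1}^p)\triangle\mathrm{DIFF}_{m_k}(\Sigma_k^p)$. For every choice of the parameters, an oracle shows that no lower symmetric difference class can be reached by a relativizing proof.

Second, we prove that $(*)$ holds for $k=1$ and every $m$, provided that its conclusion is allowed one bit of advice per input length. The bit can be dropped if $\mathrm{NE}=\mathrm{coNE}$, or if SAT needs superpolynomial circuits at almost all lengths. For no $m$ can a relativizing proof drop it unconditionally.

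## 1 Introduction

When two bounded-query classes coincide, how far down does the equality reach? For queries to a single level $\Sigma_k^p$, the implication $(*)$ says that it reaches the boolean hierarchy level just below both classes. Hemaspaandra, Hemaspaandra, and Hempel [12] proved this for $k>2$, and Buhrman and Fortnow [6] proved it for $k=2$ and $m=1$. The full range $k>1$ was then obtained from the following theorem, in which $\triangle$ denotes the symmetric difference of classes.

**Theorem 1.1** ([13]) *For $m>0$ and $0<i<k$, the equality $\Delta_i^p\triangle\mathrm{DIFF}_m(\Sigma_k^p)=\Sigma_i^p\triangle\mathrm{DIFF}_m(\Sigma_k^p)$ implies that $\mathrm{DIFF}_m(\Sigma_k^p)$ is closed under complementation.*

Two restrictions stand out. One is that $\mathrm{DIFF}_m(\Sigma_k^p)$ is built from a single level of the polynomial hierarchy. The symmetric differences of arbitrary levels form a much finer hierarchy, studied by Selivanov [23] and Wagner [26]. Our main result, Theorem 3.1, extends Theorem 1.1 to every class of that hierarchy that involves a level above NP. Its simplest new case is

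$$\mathrm P\triangle\mathrm{NP}\triangle\Sigma_2^p=\mathrm{NP}\triangle\mathrm{NP}\triangle\Sigma_2^p\ \Rightarrow\ \mathrm{NP}\triangle\Sigma_2^p=\mathrm{co}(\mathrm{NP}\triangle\Sigma_2^p).$$

In general, a collapse removes everything except the top two levels. Theorem 6.2 shows that each class that remains is, relative to some oracle, the first one closed under complementation.

The other restriction is $k>1$. Buhrman and Fortnow [6] gave an oracle against $(*)$ for $k=m=1$. We show that the obstruction amounts to one bit (Theorem 5.1): for every $m>0$,

$$\mathrm P^{\mathrm{NP}}_{m\text{-tt}}=\mathrm P^{\mathrm{NP}}_{m+1\text{-tt}}\ \Rightarrow\ \mathrm{coDIFF}_m(\mathrm{NP})\subseteq\mathrm{DIFF}_m(\mathrm{NP})/1.$$

For $m>1$, the best earlier bound we know is polynomial advice, from Kadin's work [16].

The case $m=1$ has its own history. Buhrman and Fortnow [6] showed that its hypothesis implies, locally, that either $\mathrm{NP}=\mathrm{coNP}$ or NP has small circuits. Chang and Purini [9] derived $\mathrm{PH}=\mathrm{NP}$ under the additional NP machine hypothesis, and Selvam [24] derived $\mathrm{PH}\subseteq\mathrm{MA}/1$. A 2026 manuscript [28] derives $\mathrm{PH}=\mathrm P^{\mathrm{NP}[1]}$, which gives $\mathrm{coNP}\subseteq\mathrm{NP}/1$ by a theorem of Buhrman, Chang, and Fortnow [5]. We therefore claim Theorem 5.1 as new only for $m>1$. That route through a collapse of PH to the boolean hierarchy fails for $m>1$ relative to Mahmoud's recent oracle [21], where $\mathrm{DIFF}_2(\mathrm{NP})=\mathrm{coDIFF}_2(\mathrm{NP})$ but $\Sigma_2^p\ne\Pi_2^p$. We know [28] only through the account in [21]. We do not use it, and its methods may overlap with the auxiliary lemmas of Section 5.

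Our proofs build on Kadin's easy-hard technique [16] and its no-search form [12, 6, 13]. The main new ingredient is Lemma 3.4, on which both extensions rest. It uses a reduction that saves one NP query either to find a satisfying assignment or to complement a boolean hierarchy instance. Its proof combines the mind-change technique (see [1]) with a prefix search in the spirit of those used for membership comparable sets [2, 22]. Other borrowed ideas are credited where they occur.

## 2 Preliminaries

Strings are binary, $\chi_L$ is the characteristic function of $L$, and $\equiv$ means congruence modulo 2. For each $i\ge1$, fix a many-one complete set $K_i$ for $\Sigma_i^p$. We take $K_1=\mathrm{SAT}$, the set of satisfiable circuits, encoded so that fixing an input does not lengthen a circuit. Relative to an oracle, circuits may have oracle gates. With this convention, Sections 2–5 relativize.

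**Definition 2.1**

1. $\mathcal C\triangle\mathcal D$ is the class of symmetric differences of a set in $\mathcal C$ and a set in $\mathcal D$.
2. A *$\Sigma_i^p$-counter of height $t$* is a function $c$ from strings to $\{0,\dots,t\}$ such that $\{x\mid c(x)\ge r\}\in\Sigma_i^p$ for every $r$.
3. $L\in\mathrm{DIFF}_t(\Sigma_i^p)$ if $\chi_L\equiv c$ for such a counter. The union of these classes over $t$ is $\mathrm{BH}(\Sigma_i^p)$.
4. The *symmetric difference classes* are
$$\mathrm{SD}(m_1,\dots,m_k)=\mathrm{DIFF}_{m_1}(\Sigma_1^p)\triangle\cdots\triangle\mathrm{DIFF}_{m_k}(\Sigma_k^p).$$
For $k>1$ we write $\mathrm D_k(s,m)=\mathrm{DIFF}_s(\Sigma_{k-1}^p)\triangle\mathrm{DIFF}_m(\Sigma_k^p)$.
5. $L\in\mathcal C/1$ if there are a set $B\in\mathcal C$ and bits $\beta_0,\beta_1,\dots$ such that $x\in L\Leftrightarrow\langle x,\beta_{|x|}\rangle\in B$.

Part 3 is the telescoping normal form of the boolean hierarchy [7]. It makes $\mathrm{DIFF}_0(\Sigma_i^p)=\{\emptyset\}$.

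An *instance of level $i$ and height $t$* is a tuple $z=(z_1,\dots,z_t)$ of strings. Its *value* is
$$c_i(z)=\max(\{0\}\cup\{r\mid z_r\in K_i\}).$$
The $\Sigma_i^p$-counters of height $t$ are exactly the functions $c_i\circ f$, where $f$ computes such instances in polynomial time. They are closed under maximum, and under multiplication by $\chi_U$ for $U\in\Sigma_i^p$.

**Proposition 2.2** *For $i\ge1$ and $s,t\ge0$:*

1. ([18]) $\mathrm{DIFF}_s(\Sigma_i^p)\triangle\mathrm{DIFF}_t(\Sigma_i^p)=\mathrm{DIFF}_{s+t}(\Sigma_i^p)$.
2. ([26]) $\mathrm P^{\Sigma_i^p}_{t\text{-tt}}=\mathrm P\triangle\mathrm{DIFF}_t(\Sigma_i^p)$.

Besides Theorem 1.1, our main result contains the following earlier one.

**Theorem 2.3** ([13]) *For $t,m>0$ and $0<i<k-1$, closure of $\mathrm{DIFF}_t(\Sigma_i^p)\triangle\mathrm{DIFF}_m(\Sigma_k^p)$ under complementation implies that of $\mathrm{DIFF}_m(\Sigma_k^p)$.*

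We will use two tools repeatedly. The first extends the treatment of easy strings in [13] to several levels.

**Lemma 2.4** *Let a polynomially balanced $\Sigma_j^p$ relation assign to each $x$ a set of candidates $(y_j,\dots,y_k)$, where $y_l$ is an instance of level $l$ and height $m_l$. Then there are $\Sigma_l^p$-counters $d_l$ of height $m_l$, for $j\le l\le k$, with the following property. If $x$ has a candidate, then $(d_j(x),\dots,d_k(x))$ is the vector of values of one of its candidates. Otherwise this vector is zero.*

**Proof:** Take the lexicographically largest vector of values. For $r\ge1$, we have $d_l(x)\ge r$ exactly when some candidate satisfies $c_l(y_l)\ge r$ and $c_{l'}(y_{l'})=d_{l'}(x)$ for all $l'<l$. By induction on $l$, these equalities can be tested in $\Delta_l^p$. So the condition is in $\Sigma_l^p$. ∎

The second tool is the hard-sequence argument of Kadin and of Chang and Kadin [16, 8]. Let $t\ge1$, let $\Omega$ be the set of strings of length at most $N$, and let $f$ map $\Omega^t$ to instances of level $i$ and height $t$. For $\sigma\in\Omega^l$ with $l\le t$, and $b\in\Omega$, we say that:

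- $\sigma$ is *hard* if none of its entries is in $K_i$, and $c_i(f(z,\sigma))\le t-l$ for all $z\in\Omega^{t-l}$;
- $\sigma$ *refutes* $b$ if $l<t$ and $c_i(f(z,b,\sigma))\ge t-l$ for some $z\in\Omega^{t-l-1}$.

If $f$ is computable in polynomial time and $N$ is given in unary, then hardness is in $\Pi_i^p$ and refutation is in $\Sigma_i^p$.

**Lemma 2.5** *Suppose that $c_i(f(z))\not\equiv c_i(z)$ for all $z\in\Omega^t$. Then the empty sequence is hard, and every hard sequence has length less than $t$. If $\sigma$ is hard and $b\in\Omega$, exactly one of the following holds: $b\in K_i$; $\sigma$ refutes $b$; $(b,\sigma)$ is hard.*

**Proof:** The first assertion is immediate. A hard $\sigma$ of length $t$ would have $c_i(\sigma)=c_i(f(\sigma))=0$, contrary to the hypothesis.

Let $\sigma$ be hard and of length $l$. If $b\in K_i$, then $c_i(z,b,\sigma)=t-l$ for every $z$. So $c_i(f(z,b,\sigma))$ is at most $t-l$ and differs from $t-l$. Thus $b$ is not refuted, and $(b,\sigma)$ is not hard because $b\in K_i$. If $b\notin K_i$, the definitions say that $(b,\sigma)$ is hard exactly when $\sigma$ does not refute $b$. ∎

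## 3 A Downward Translation of Equality for Mixed Levels

**Theorem 3.1** *Let $0<i<k$ and $m_k>0$. Put $\mathcal C=\mathrm{SD}(m_1,\dots,m_k)$ and $\mathcal D=\mathrm D_k(m_{k-1},m_k)$. The following are equivalent.*

1. $\Delta_i^p\triangle\mathcal C=\Sigma_i^p\triangle\mathcal C$.
2. $\mathcal C=\mathrm{co}\mathcal C$.
3. $\mathcal D=\mathrm{co}\mathcal D$.

*When they hold, all the classes in these statements equal $\mathcal D$.*

Section 4 will dispose of the levels below $k-1$. The central case is the following, which was known for $s=0$ [13].

**Theorem 3.2** *Let $k>1$, $s\ge0$, $m>0$, and $\mathcal D=\mathrm D_k(s,m)$. If $\Sigma_{k-1}^p\triangle\mathcal D\subseteq\Delta_{k-1}^p\triangle\mathcal D$, then $\mathcal D=\mathrm{co}\mathcal D$.*

We first fix the problem to which the hypothesis will be applied.

**Notation 3.3** Fix $s\ge0$. Let $\nu(a,w)=0$ if $a$ is a prefix of $w$, and let $\nu(a,w)=1$ otherwise. For a satisfiable circuit $\theta$, let $w_\theta$ be its lexicographically least satisfying assignment.

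A *probe* is a tuple $q=(u,\theta,a_0,\dots,a_s)$, where $u$ is an instance of level 1 and height $s$, $\theta$ is a circuit, and the $a_j$ are strings. If $\theta$ is satisfiable, put
$$F(q)=\bigl(c_1(u)+\nu(a_{c_1(u)},w_\theta)\bigr)\bmod2 .$$
Otherwise put $F(q)=0$. Two NP queries decide whether a given string is a prefix of $w_\theta$, so $\{q\mid F(q)=1\}\in\mathrm{BH}(\mathrm{NP})$.

A *responder* $H$ maps each probe $q$ to a bit $b_q$ and an instance $y_q$ of level 1 and height $s$. It *errs* on $q$ if $F(q)\not\equiv b_q+c_1(y_q)$.

**Lemma 3.4** *There is a deterministic procedure $\mathrm{Search}^H(u,\theta)$, running in time polynomial in the lengths of its input and of the answers of $H$, that returns either a satisfying assignment of $\theta$ or an instance $u'$ of level 1 and height $s$. In the second case, if $\theta$ is satisfiable and $H$ errs on none of the probes asked, then $c_1(u')\not\equiv c_1(u)$.*

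The lemma is proved at the end of this section.

**Proof of Theorem 3.2** We give a relativizing proof for $k=2$. For larger $k$, apply it relative to $K_{k-2}$.

Iterating $\mathrm{NP}\triangle\mathcal D\subseteq\mathrm P\triangle\mathcal D$ gives $\mathrm{BH}(\mathrm{NP})\triangle\mathcal D\subseteq\mathrm P\triangle\mathcal D$. Hence there is a polynomial-time map $h(q,x)=(b,y,x')$ such that
$$F(q)+c_2(x)\equiv b+c_1(y)+c_2(x').$$
Here $x$ and $x'$ have level 2 and height $m$, $y$ has level 1 and height $s$, and $b$ is a bit. Each $x$ gives a responder $H_x(q)=(b,y)$, and

$$\text{if }H_x\text{ errs on }q,\text{ then }c_2(x')\not\equiv c_2(x).\tag{3.1}$$

The pairs $(u,x)$ with $c_1(u)+c_2(x)$ odd form a complete set for $\mathcal D$. It therefore suffices to find an NP-counter $d$ of height $s$ and a $\Sigma_2^p$-counter $d'$ of height $m$ such that

$$d(u,x)+d'(u,x)\equiv c_1(u)+c_2(x)+1.\tag{3.2}$$

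Write membership of $z$ in $K_2$ as $(\exists v)[g(z,v)\notin\mathrm{SAT}]$, with $v$ polynomially bounded and $g$ computable in polynomial time. Let $N$ be a polynomial in $|x|$ bounding the lengths of the circuits $g(z,v)$ for the entries $z$ of $x$.

A *failure* for $(u,x)$ is a satisfiable $\theta$ of length at most $N$ on which $\mathrm{Search}^{H_x}(u,\theta)$ returns an instance. Being a failure is an NP property. Apply Lemma 2.4, taking as candidates the instances returned on failures. This gives an NP-counter $d$ of height $s$. Put
$$e=(d(u,x)+c_1(u)+1)\bmod 2.$$
This bit is computable with an NP oracle, and (3.2) asks for $d'(u,x)\equiv c_2(x)+e$.

Give $(u,x)$ the following candidates of level 2 and height $m$.

1. If $e=0$, take $x$.
2. If $e=1$, take the third component of $h(q,x)$ for every probe $q$ on which $H_x$ errs and which $\mathrm{Search}^{H_x}(u,\theta)$ asks for some $|\theta|\le N$.
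3. If $(u,x)$ has no failure, take a fixed instance of value $(c_2(x)+e)\bmod2$. Such an instance exists because $m>0$.

By (3.1), every candidate has value congruent to $c_2(x)+e$.

The first two kinds are recognizable in $\Sigma_2^p$, since an NP oracle decides whether $H_x$ errs on a given probe. For the third kind, one NP query tests that there is no failure. In that case Search decides SAT up to length $N$ in polynomial time. Membership of the entries of $x$ in $K_2$ then becomes an NP question, so $c_2(x)$ is computable with an NP oracle. Thus the whole candidate relation is in $\Sigma_2^p$.

Finally, a candidate always exists. If neither 1 nor 3 applies, then $d(u,x)=c_1(u')$ for an instance $u'$ returned on a failure, and $e=1$ says that $c_1(u')\equiv c_1(u)$. By Lemma 3.4, $H_x$ erred during that run, so 2 supplies a candidate. Lemma 2.4 now gives the required $d'$. ∎

**Proof of Lemma 3.4** Let $\theta$ have $\ell$ inputs. The procedure is as follows.

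1. Set $T=\{\epsilon\}$.
2. Repeat the following $(s+1)\ell+1$ times. Ask the probe $(u,\theta,a_0,\dots,a_s)$ for every $(a_0,\dots,a_s)\in T^{s+1}$. If all the answers have bit 1, leave the loop. Otherwise choose the first tuple with bit 0. For each string $a$ of length less than $\ell$ in that tuple, replace $a$ in $T$ by $a0$ and $a1$.
3. If some string of length $\ell$ in $T$ satisfies $\theta$, return it. Otherwise return the instance $u'$ constructed below.

Each round enlarges $T$ by at most $s+1$, so polynomially many probes are asked. At all times, each string of length $\ell$ has exactly one prefix in $T$. Strings of length $\ell$ never leave $T$.

Let $Q$ be the set of probes asked, and let $V=\{0,1\}^\ell-T$ for the final $T$.

**Claim 1:** *For all $w_0,\dots,w_s\in V$, some $q=(u,\theta,a_0,\dots,a_s)\in Q$ satisfies $\nu(a_j,w_j)+b_q\equiv1$ for every $j$.*

*Proof of Claim 1:* If the loop was left because all bits were 1, let $a_j$ be the prefix of $w_j$ in $T$.

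Otherwise every round chose a tuple with bit 0. Suppose that, in some round, the chosen $a_j$ is a prefix of $w_j$. Since $w_j\in V$, it is a proper prefix. So the round lengthens the prefix of $w_j$ in $T$. For each $j$ this can happen at most $\ell$ times. Hence in some round it happens for no $j$, and the tuple chosen in that round works.

A *scenario* is a triple $\sigma=(j,w,(d_q)_{q\in Q})$ with $w\in V$ and with $j$ and all $d_q$ in $\{0,\dots,s\}$, such that
$$d_q\equiv j+\nu(a_j,w)+b_q\qquad\text{for every }q=(u,\theta,a_0,\dots,a_s)\in Q.$$
Write $\sigma\preceq\sigma'$ if $j(\sigma)\le j(\sigma')$ and $d_q(\sigma)\le d_q(\sigma')$ for all $q$. No relation between the two strings $w$ is required.

**Claim 2:** *There is no chain $\sigma_0\preceq\cdots\preceq\sigma_s$ with $j(\sigma_r)=r$ for all $r$.*

*Proof of Claim 2:* Apply Claim 1 to the strings of these scenarios. The resulting probe has $d_q(\sigma_r)\equiv r+1$ for all $r$. So these numbers start at 1 or more and increase strictly. This gives $d_q(\sigma_s)>s$, which is impossible.

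Let $r^*$ be the largest $r\le s$ for which there is a chain $\sigma_1\preceq\cdots\preceq\sigma_r$ such that, for $1\le l\le r$,
$$j(\sigma_l)\equiv l-1,\qquad j(\sigma_l)\le c_1(u),\qquad d_q(\sigma_l)\le c_1(y_q)\ \text{ for all }q\in Q.$$
The empty chain is allowed. A chain can be guessed, and these conditions verified, in NP. So $r^*$ is an NP-counter of height $s$, as a function of the transcript of the procedure. We can thus compute in polynomial time an instance $u'$ with $c_1(u')=r^*$.

Suppose now that $u'$ is returned, that $\theta$ is satisfiable, and that $H$ errs nowhere on $Q$. Then $w_\theta\in V$, and
$$\sigma^*=(c_1(u),w_\theta,(c_1(y_q))_{q\in Q})$$
is a scenario. If $r^*\equiv c_1(u)$, then appending $\sigma^*$ gives a chain of length $r^*+1$ that meets the conditions. Maximality forces $r^*=s$. The $s+1$ first components of this chain are nondecreasing and alternate in parity, so they are $0,1,\dots,s$. This contradicts Claim 2. ∎

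## 4 Removing Low Levels from Classes Closed Under Complementation

The next theorem extends Theorem 2.3. Its proof follows the easy-hard division of [13], with Lemma 2.4 for the easy inputs and Yap's argument [27] for the others.

**Theorem 4.1** *Let $t,m_k>0$, $0<i<k-1$, and $\mathcal C'=\mathrm{SD}(0,\dots,0,m_{i+1},\dots,m_k)$. If $\mathrm{DIFF}_t(\Sigma_i^p)\triangle\mathcal C'$ is closed under complementation, then so is $\mathcal C'$.*

**Proof:** Let $x=(x_{i+1},\dots,x_k)$ range over tuples in which $x_l$ is an instance of level $l$ and height $m_l$. Put $\mathrm{val}(x)=\sum_l c_l(x_l)$. The tuples with $\mathrm{val}(x)$ odd form a complete set for $\mathcal C'$. By hypothesis there is a polynomial-time map $h(u,x)=(u',x')$, with $u,u'$ of level $i$ and height $t$, such that
$$c_i(u')+\mathrm{val}(x')\not\equiv c_i(u)+\mathrm{val}(x).$$

Membership in $K_k$ can be written with $k-i$ alternating quantifiers followed by one question about $K_i$. This question asks for nonmembership if the last quantifier is existential, and for membership otherwise. Let $N$ be a polynomial in $|x|$ bounding the lengths of the questions that arise for the entries of $x_k$. Let $\Omega$ be the set of strings of length at most $N$.

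Call $x'$ a candidate for $x$ if $h(u,x)=(u',x')$ and $c_i(u')\equiv c_i(u)$ for some $u\in\Omega^t$. This relation is in $\Sigma_{i+1}^p$, and it implies $\mathrm{val}(x')\not\equiv\mathrm{val}(x)$. Lemma 2.4 gives counters $d_{i+1},\dots,d_k$ whose sum is congruent to $\mathrm{val}(x)+1$ if $x$ has a candidate, and is zero otherwise. It remains to prove that
$$B=\{x\mid x\text{ has no candidate and }\mathrm{val}(x)\text{ is even}\}$$
is in $\Sigma_k^p$. Then replacing $d_k$ by $\max(d_k,\chi_B)$ makes the sum correct for every $x$.

Let $f_x(u)$ be the first component of $h(u,x)$. Call a sequence $\sigma$ of fewer than $t$ strings from $\Omega$ *good* if, with respect to $f_x$, it refutes exactly the members of $\Omega-K_i$. If $x$ has no candidate, then Lemma 2.5 applies to $f_x$, and a longest hard sequence is good. Having no candidate and being good are both properties in $\Pi_{i+1}^p\subseteq\Delta_k^p$.

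Given a good $\sigma$, nonmembership in $K_i$ is expressed on $\Omega$ by a $\Sigma_i^p$ predicate, and membership by a $\Pi_i^p$ predicate. Substituting into the formula for $K_k$ merges two quantifier blocks. So membership of the entries of $x_k$ in $K_k$ becomes a $\Sigma_{k-1}^p$ question about $(x,\sigma)$, and $\mathrm{val}(x)$ is computable with a $\Sigma_{k-1}^p$ oracle. Guessing $\sigma$ and checking that it is good shows that $B\in\Sigma_k^p$. ∎

**Proof of Theorem 3.1** For $2\Rightarrow3$, use Theorem 4.1 repeatedly to remove the lowest nonzero entry among $m_1,\dots,m_{k-2}$.

Assume 1. If $i<k-1$, then $\Sigma_i^p\triangle\mathcal C$ is a symmetric difference class with the same last two entries as $\mathcal C$. It is closed under complementation because $\Delta_i^p\triangle\mathcal C$ is. So 3 follows from the implication just proved. If $i=k-1$, then $\Delta_{k-1}^p$ absorbs the levels below $k-1$. Hence
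$$\Sigma_{k-1}^p\triangle\mathcal D\subseteq\Sigma_{k-1}^p\triangle\mathcal C=\Delta_{k-1}^p\triangle\mathcal C=\Delta_{k-1}^p\triangle\mathcal D,$$
and Theorem 3.2 gives 3.

Assume 3. We first show that $\Sigma_{k-1}^p\triangle\mathcal D=\mathcal D$. Let $\chi_L\equiv c+c'$, where $c$ is a $\Sigma_{k-1}^p$-counter of height $m_{k-1}+1$ and $c'$ is a $\Sigma_k^p$-counter of height $m_k$. By 3, there are counters $d,d'$ of the levels and heights allowed in $\mathcal D$ with
$$d+d'\equiv1+\max(c-1,0)+c'.$$
Use the pair $(d,d')$ on the set $U=\{x\mid c(x)\ge1\}$, and the pair $(0,c')$ outside it. Since $U\in\Sigma_{k-1}^p$, this defines counters of the same levels and heights. Their sum is congruent to $\chi_L$, so $L\in\mathcal D$.

The part of $\mathcal C$ below level $k-1$ is contained in $\Sigma_{k-1}^p$. Therefore
$$\mathcal D\subseteq\mathcal C\subseteq\Delta_i^p\triangle\mathcal C\subseteq\Sigma_i^p\triangle\mathcal C\subseteq\Sigma_{k-1}^p\triangle\Sigma_{k-1}^p\triangle\mathcal D=\mathcal D.$$
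This gives 1, 2, and the last assertion. ∎

## 5 Downward Collapse at NP

Let $\mathrm{size}(N)$ be the least size of a circuit that decides SAT on all strings of length at most $N$.

**Theorem 5.1** *Let $m>0$, and suppose that $\mathrm P^{\mathrm{NP}}_{m\text{-tt}}=\mathrm P^{\mathrm{NP}}_{m+1\text{-tt}}$. Then $\mathrm{BH}(\mathrm{NP})\subseteq\mathrm{DIFF}_m(\mathrm{NP})/1$. Moreover, $\mathrm{DIFF}_m(\mathrm{NP})=\mathrm{coDIFF}_m(\mathrm{NP})$ if either of the following holds:*

1. *for every constant $a$, $\mathrm{size}(N)>N^a$ for all large $N$;*
2. $\mathrm{NE}=\mathrm{coNE}$.

In Theorem 3.2, the inputs without a failure were handled by the $\Sigma_2^p$-counter, which is no longer available. Such an input shows that SAT has small circuits. We will compute one of these circuits from the input length alone, and then make it accessible to NP machines. The next two lemmas do this. Their proofs follow that of the theorem.

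**Lemma 5.2** *Suppose that $\mathrm{DIFF}_t(\mathrm{NP})=\mathrm{coDIFF}_t(\mathrm{NP})$ for some $t$. Let $a$ be a positive integer and let $N(n)\ge n+2$ be a polynomial. There are a polynomial $N'\ge N$ and a function $Z\in\mathrm{FP}^{\mathrm{NP}}$ such that:*

1. *$Z(1^n)$ is either $\bot$ or a circuit deciding SAT up to length $N(n)$;*
2. *$Z(1^n)\ne\bot$ if $\mathrm{size}(M)\le M^a$ for both $M=N(n)$ and $M=N'(n)$.*

**Lemma 5.3** *Suppose that $\mathrm{DIFF}_t(\mathrm{NP})=\mathrm{coDIFF}_t(\mathrm{NP})$, and let $Z\in\mathrm{FP}^{\mathrm{NP}}$. There are an NP-counter $\rho$ of height $t-1$ and a polynomially balanced NP relation $R$ such that, for all $x$ and $v$, $R(x,\rho(x),v)$ holds exactly when $v=Z(x)$.*

**Proof of Theorem 5.1** By Proposition 2.2, the hypothesis gives $\mathrm{NP}\triangle\mathrm{DIFF}_m(\mathrm{NP})\subseteq\mathrm P\triangle\mathrm{DIFF}_m(\mathrm{NP})$. Iterating,
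$$\mathrm{BH}(\mathrm{NP})=\mathrm P\triangle\mathrm{DIFF}_m(\mathrm{NP})=\mathrm{DIFF}_{m+1}(\mathrm{NP}).$$
So the two lemmas apply with $t=m+1$. Also, taking $s=m$ in Notation 3.3, there is a polynomial-time responder $H$ that never errs.

Let $L\in\mathrm{BH}(\mathrm{NP})$. Write $\chi_L(x)\equiv g(x)+c_1(u_x)$, where the bit $g(x)$ and the instance $u_x$ of height $m$ are computable in polynomial time. Put $n=|x|$.

A *failure* for $x$ is a satisfiable $\theta$ on which $\mathrm{Search}^H(u_x,\theta)$ returns an instance. Hardwiring $x$ into Search shows that there is a constant $a$ such that

$$\text{if }M\ge n+2\text{ and }x\text{ has no failure of length at most }M,\text{ then }\mathrm{size}(M)\le M^a.\tag{5.1}$$

Let the polynomial $N(n)\ge n+2$ bound the lengths of the entries of $u_x$. Take $N'$ and $Z$ from Lemma 5.2, and then $\rho$ and $R$ from Lemma 5.3. Write $\rho_n=\rho(1^n)$, so that $0\le\rho_n\le m$.

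Say that $r$ *proposes* the bit $b$ for $x$ if there is a circuit $v$ such that $R(1^n,r,v)$ holds and evaluating $g(x)+c_1(u_x)$ modulo 2, with $v$ in place of SAT, gives $b$. This is an NP property. If $Z(1^n)\ne\bot$, then $\rho_n$ proposes $\chi_L(x)$ and no other bit. If $Z(1^n)=\bot$, then $\rho_n$ proposes nothing. Define the advice by
$$\beta_n=1\iff Z(1^n)\ne\bot\text{ and }\rho_n<m.$$
For each value of this bit we give an NP-counter of height $m$ that is congruent to $\chi_L$ at the lengths with that value.

*Case $\beta_n=1$.* Let $d(x)$ be the largest $j\le m$ for which there are $0\le r_1<\dots<r_j\le\rho_n$ such that each $r_l$ proposes $l\bmod2$. This is an NP-counter.

Suppose that $d(x)\not\equiv\chi_L(x)$. A sequence of length $d(x)$ is then either empty or ends in a number that proposes the wrong bit. That number is less than $\rho_n$. In both cases we may append $\rho_n$. The new sequence has at most $\rho_n+1\le m$ terms, which contradicts the maximality of $d(x)$.

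*Case $\beta_n=0$.* Give $x$ the following candidates.

1. If $g(x)=0$, take $u_x$.
2. If $g(x)=1$, take the instances returned on failures of length at most $N'(n)$.
3. If $\rho_n\ge m$ and $m$ proposes $b$, take a fixed instance of value $b$.

This relation is in NP. Every candidate has value congruent to $\chi_L(x)$, by Lemma 3.4 for the second kind. If $x$ has a failure of length at most $N'(n)$, then 1 or 2 supplies a candidate. If it has none, then (5.1) gives $Z(1^n)\ne\bot$. Since $\beta_n=0$, we have $\rho_n=m$, and 3 supplies a candidate. Lemma 2.4 yields the counter.

This proves $L\in\mathrm{DIFF}_m(\mathrm{NP})/1$.

Under assumption 1 of the theorem, $Z(1^n)=\bot$ for all large $n$, so $\beta_n$ is eventually 0. Under assumption 2, every tally set in coNP is in NP, by Book's translation argument [3]. An NP machine can then guess and verify $\rho_n$, and after that $Z(1^n)$. In either case $\{x\mid\beta_{|x|}=1\}\in\mathrm{NP}\cap\mathrm{coNP}$, so the two counters combine into one. ∎

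**Proof of Lemma 5.2** The hypothesis gives a polynomial-time $f$ to which Lemma 2.5 applies, with $i=1$, for every length bound.

**Claim:** *Given a circuit $G:\{0,1\}^\ell\to\{0,1\}^{2\ell}$ with $\ell\ge1$, a string outside its range can be found in polynomial time with an NP oracle.*

*Proof of Claim:* We use the tree construction of Jeřábek [15] and Korten [19], as developed further by Li [20]. The descent below is suggested by the study of downward self-reducibility for such problems in [10].

Let $G_0$ and $G_1$ be the two halves of $G$. For $b=b_1\cdots b_r$, put $G_b=G_{b_r}\circ\cdots\circ G_{b_1}$. For $v\in\{0,1\}^\ell$, let $\lambda(v)$ be the bitwise complement of $G_v(v)$. For $|y|\le\ell$, call $v$ a *seed* for $y$ if $G_b(v)=\lambda(yb)$ for every $b$ of length $\ell-|y|$. Then:

- the empty string has no seed $v$, as one sees by taking $b=v$;
- if $|y|=\ell$, then $\lambda(y)$ is a seed for $y$;
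- if $v_0$ and $v_1$ are seeds for $y0$ and $y1$, and $G(v)=v_0v_1$, then $v$ is a seed for $y$.

We can construct circuits $\varphi_{y,v}$ that are unsatisfiable exactly when $v$ is a seed for $y$. Use a polynomial bound on their lengths in Lemma 2.5.

Maintain a hard sequence $\sigma$, initially empty. Call $y$ *settled* if $\sigma$ refutes $\varphi_{y,v}$ for some $v$. An NP oracle tests this and finds such a $v$, which is then a seed. The empty string is not settled. Descend from it through unsettled strings to an unsettled $y$ such that either $|y|=\ell$ or both $y0$ and $y1$ are settled.

In the first case we know a seed for $y$. In the second, find seeds $v_0,v_1$ for $y0,y1$. If $v_0v_1$ is outside the range of $G$, output it. Otherwise find a preimage, which is a seed for $y$.

So either we are done, or we hold a seed $v$ for an unsettled $y$. Then $\varphi_{y,v}$ is unsatisfiable and is not refuted, so $(\varphi_{y,v},\sigma)$ is hard. Restart with this longer sequence. There are fewer than $t$ restarts, which proves the claim.

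We now use two published results.

- ([4], with equivalence queries answered by self-reducibility.) There is a probabilistic polynomial-time algorithm with a SAT oracle that, on input $(1^N,1^S)$, outputs either $\bot$ or a circuit deciding SAT up to length $N$. If $\mathrm{size}(N)\le S$, it outputs a circuit with probability at least $1/2$.
- ([14].) There are a constant $C$ and a polynomial-time algorithm with the following property. Given $1^p$ and the truth table of a function of $l=\lceil C\log p\rceil$ variables that has no circuit of size $2^{l/2}$, it outputs a hitting set. This is a list containing an accepted input of every circuit of size at most $p$ that accepts at least half of its inputs.

For large $l$, circuits of size $2^{l/2}$ have descriptions of length $2^{l-1}$. Apply the claim to the map from these descriptions to truth tables. This supplies the function needed in the second result, so hitting sets are computable in $\mathrm{FP}^{\mathrm{NP}}$.

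Consider the first algorithm on input $(1^{N(n)},1^{N(n)^a})$. Let the polynomial $N'(n)\ge N(n)$ bound the lengths of its queries. Under the assumptions of part 2, its successful random strings have density at least $1/2$. They are also recognized by an ordinary circuit of size at most $p(n)$, for a fixed polynomial $p$: replace the oracle by a circuit of size $N'(n)^a$.

Let $Z$ run the algorithm on every member of a hitting set for size $p(n)$. It returns the first circuit obtained, or $\bot$ if there is none. ∎

**Proof of Lemma 5.3** We apply the easy-hard technique along an adaptive computation, as Buhrman and Fortnow [6] did under the hypothesis that two queries equal one. Let $f$ be as in the preceding proof. Assume that the machine for $Z$ asks exactly $p(|x|)$ SAT queries, each of length at most $p(|x|)$, whatever answers it receives. Use this length bound in Lemma 2.5.

A *pattern* is a string $\pi\in\{0,1\}^{p(|x|)}$ with fewer than $t$ ones. There are polynomially many patterns. A *$\pi$-run* simulates the machine while keeping a sequence $\sigma$, initially empty. It treats the $j$th query $b$ as follows.

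- If $\pi_j=1$, it answers no and replaces $\sigma$ by $(b,\sigma)$.
- If $\pi_j=0$, it must either exhibit a satisfying assignment of $b$ and answer yes, or exhibit a witness that $\sigma$ refutes $b$ and answer no.

Define $\pi^*$ by following the true computation, writing a 1 and extending $\sigma$ exactly when $(b,\sigma)$ is hard. By Lemma 2.5, $\pi^*$ is a pattern and has a run. The same lemma shows that any $\pi$-run follows the true computation for as long as $\pi$ agrees with $\pi^*$. At the first disagreement we cannot have $\pi^*_j=1$ and $\pi_j=0$, because neither kind of witness exists there. So $\pi^*$ is the lexicographically least pattern that has a run, and all its runs output $Z(x)$.

Construct circuits $\psi_\pi$ that are satisfiable exactly when a $\pi$-run exists. Apply Lemma 2.5 a second time, now with a bound on the lengths of these circuits. Consider only the polynomially many sequences of fewer than $t$ circuits $\psi_\pi$. Let $l$ be the greatest length of a hard one, and put $\rho(x)=t-1-l$. Since nonhardness is in NP, $\rho$ is an NP-counter.

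By Lemma 2.5 and the maximality of $l$, $\psi_\pi$ is unsatisfiable exactly when

$$\text{each of these sequences of length }l\text{ is either not hard or refutes }\psi_\pi.\tag{5.2}$$

For given $l$, this is an NP condition. Let $R(x,r,v)$ say that some pattern has a run with output $v$, and that all smaller patterns satisfy (5.2) with $l=t-1-r$. For $r=\rho(x)$, the only such pattern is $\pi^*$. ∎

## 6 Limits on Downward Collapse

We now show that neither extension can be sharpened by a relativizing proof. For the advice bit, the idea behind the oracle of [6] works for every $m$.

**Proposition 6.1** *For each $m>0$ there is an oracle relative to which $\mathrm P^{\mathrm{NP}}_{m\text{-tt}}=\mathrm{PSPACE}$ and $\mathrm{DIFF}_m(\mathrm{NP})\ne\mathrm{coDIFF}_m(\mathrm{NP})$.*

**Proof:** Join a PSPACE-complete set with a set $B$ that has at most $m$ strings at each of the lengths $n_1=1$, $n_{j+1}=2^{2^{n_j}}$, and none at other lengths.

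Consider a polynomial-space oracle machine on a long input $x$. The members of $B$ of length at most $\log|x|$ can be found directly. At most one further length $n_j$ is within the machine's reach. Its answer $g(S)$, on the supposition that $S$ is the part of $B$ at that length, is computable in polynomial time from the complete set. Consider the greatest number of changes of $g$ as members of $B$ of that length are added one at a time to the empty set. This is an NP-counter of height $m$, and adding it to $g(\emptyset)$ gives the true answer modulo 2.

The set of those $1^n$ for which $B$ has an odd number of strings of length $n$ is in $\mathrm{DIFF}_m(\mathrm{NP})$. Diagonalize against each NP-counter $\gamma$ of height $m$ at a fresh, large length $n=n_j$. Suppose that $\gamma(1^n)\not\equiv|S|$ for every choice $S$ of at most $m$ strings of length $n$. Then $\gamma(1^n)\ge1$ for $S=\emptyset$. Repeatedly add a string that is not queried on an accepting path witnessing the current value of $\gamma$. Each addition increases $\gamma$, so after $m$ additions it exceeds $m$. Hence some choice of $S$ defeats $\gamma$. ∎

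Order the vectors $(m_1,m_2,\dots)$ by the last entry in which they differ, and order the symmetric difference classes accordingly.

**Theorem 6.2** *Let $k>1$, $s\ge0$, and $m>0$. There is an oracle relative to which $\mathrm D_k(s,m)=\mathrm{PSPACE}$ and no earlier symmetric difference class is closed under complementation.*

The closest earlier results are Ko's oracles that collapse the polynomial hierarchy exactly to $\Sigma_k^p$ [17], and Mahmoud's oracle [21], relative to which $\mathrm D_2(2,1)$ is closed under complementation and $\Sigma_2^p$ is not. Like those constructions, ours combines coding with random restrictions.

A *switch of depth 1* is an OR of variables. A *switch of depth $d+1$* is an OR of negated switches of depth $d$, its *children*, on disjoint variables. A switch is *on* if its value is 1.

With respect to a parameter $n$, *few* means $n^{O(1)}$. A switch is *wide* if all its fan-ins are $2^{\Omega(n)}$. A DNF or CNF is *narrow* if each term or clause has few literals. A function is *simple* if it has a decision tree of depth $n^{O(1)}$. All sets of variables and all families of formulas below have size $2^{n^{O(1)}}$. We will use the following observation.

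> (†) After few variables of a wide switch have been fixed, it can still be turned on. If its depth is at least 2, it can also still be turned off.

For the first part, use an untouched variable or child. For the second, turn every child on.

**Lemma 6.3** *Suppose we are given wide switches of depth at least 2 on disjoint variables, and a family of narrow DNFs and CNFs in those variables. For large $n$, some restriction makes all the formulas simple and turns each switch into a wide switch of depth one less, in the negations of the surviving variables.*

**Proof:** We use Håstad's block switching lemma [11], in the form of [25, Lemma 2] with 0 and 1 exchanged. Partition the variables into blocks. Independently mark each variable with probability $q$, and declare each block live with probability $q$. Set the unmarked variables to 0. In a block that is not live, set the marked variables to 1. In a live block, leave the first marked variable free and set the others to 0. The lemma says that, if $q<\min(1/13,1/(2w))$, a DNF of width $w$ then needs decision tree depth at least $r$ with probability at most $(13qw)^r$. By negation, the same holds for CNFs.

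Take the bottom ORs as blocks and put $q=M^{-1/2}$, where $M$ is the least fan-in. For a large enough polynomial $r$, all the formulas become simple with probability $1-o(1)$. A given block has no marked variable with probability at most $e^{-\sqrt M}$. A given gate just above the blocks has fewer than $\sqrt M/2$ live blocks with probability at most $e^{-\sqrt M/8}$. By a union bound, some restriction avoids all these bad events. Under it, each gate just above the blocks becomes a wide OR of negated surviving variables. ∎

After each use of this lemma, we rename the negations as variables.

**Proof of Theorem 6.2** By the relativized Theorem 3.1, it suffices to make $\mathrm D_k(s,m)=\mathrm{PSPACE}$ and to prevent closure under complementation of each $\mathrm D_\kappa(s',m')$, with $s',m'\ge0$, in the following cases:

- (A) $\kappa=k$, $m'=m$, and $s'<s$;
- (B) $\kappa=k$ and $m'<m$;
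- (C) $2\le\kappa<k$.

*Coding.* Let $Y^A$ be a standard $\mathrm{PSPACE}^A$-complete set for which membership of $z$ depends only on oracle strings of length at most $|z|$. The *code* of $z$ consists of $s$ *lower* switches of depth $k-1$ and $m$ *upper* switches of depth $k$, all of fan-in $2^{|z|}$. For each $n$ and each depth, we also reserve a sequence of *test* switches of fan-in $2^n$. A variable is the oracle bit addressed by the name of its switch and its position in the switch. These addresses are longer than $|z|$ or $n$, respectively.

The code of $z$ is *right* if the number of its switches that are on is congruent to $\chi_{Y^A}(z)$. If every code is right, then $\mathrm D_k(s,m)=\mathrm{PSPACE}$ relative to $A$. Membership of $z$ does not depend on the codes of strings of length $|z|$ or more. So codes can be *repaired*: visit them in order of length, and change the state of one switch in each wrong code.

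*A stage.* A stage treats one triple $(\kappa,s',m')$, together with oracle machines defining a $\Sigma_{\kappa-1}^p$-counter $\gamma$ of height $s'$ and a $\Sigma_\kappa^p$-counter $\delta$ of height $m'$. For each $n$, use the first $s'$ test switches of depth $\kappa-1$ and the first $m'$ of depth $\kappa$. Let $\mu$ count how many of them are on. The set of $1^n$ for which $\mu$ is odd is in $\mathrm D_\kappa(s',m')$. We will arrange that $\gamma+\delta\equiv\mu$ on some $1^n$, so that $\gamma$ and $\delta$ do not define its complement.

At the start of a stage, finitely many bits are fixed. For some $n_0$, they include all strings of length at most $n_0$ and the codes of those strings. These codes are right, and no other code has been touched.

Choose a large $n$ exceeding the length of every fixed string, and extend the oracle length by length so that the same holds with $n_0=n-1$. Let $p(n)\ge n$ be a polynomial bound on the running times. The *free* variables are those of the $s'+m'$ test switches for $n$ and those of the codes of strings $z$ with $n\le|z|\le p(n)$. Set all other unfixed strings of length at most $p(n)$ to 0. In cases (B) and (C), fix the lower switches of these codes to be off, and disregard them from now on.

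A *world* is an assignment to the free variables. It is *legal* if these codes are right. Any legal world with $\gamma+\delta\equiv\mu$ completes the stage. Assume for a contradiction that

$$\gamma+\delta\not\equiv\mu\quad\text{in every legal world.}\tag{6.1}$$

A $\Sigma_j^p$ predicate on $1^n$ is a circuit with $j$ alternating layers over simple functions. Each use of Lemma 6.3 removes the lowest layer. Use it $\kappa-2$ times, and consider only worlds that extend the resulting restriction. Now each condition $\gamma\ge r$ is a narrow DNF, and each condition $\delta\ge r$ is an OR of narrow CNFs.

Consequently there is a family $\mathcal G$ of narrow CNFs with the following property. Each world $\omega$ satisfies some $G_\omega\in\mathcal G$ that implies
$$\gamma=\gamma(\omega)\quad\text{and}\quad\delta\ge\delta(\omega).$$
To form $G_\omega$, conjoin a true term for $\gamma\ge\gamma(\omega)$, the CNF for $\gamma\le\gamma(\omega)$, and a true CNF for $\delta\ge\delta(\omega)$.

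Call the switches that now have depth 1, and their variables, *shallow*. Call the others *deep*. The shallow switches are $s'$ of the test switches and, in case (A), the lower switches. The other $m'$ test switches have depth 2. The upper switches have depth 2 in cases (A) and (B), and depth at least 3 in case (C).

**Claim:** *Let $j\le s'$. Let $\pi$ fix few variables, and suppose that it puts a 1 in exactly $j$ shallow test switches and in at most $j$ shallow switches of each code. Then $\pi$ extends to a legal world $\omega$ with $\mu(\omega)=j$ and $\delta(\omega)=0$, in which at most $j+1$ shallow switches of each code are on.*

The claim finishes the proof, as follows. Start with the empty $\pi_0$. Suppose that $\pi_j$ satisfies the hypothesis of the claim and forces $\gamma\ge j$. By (6.1), the world given by the claim has $\gamma\ge j+1$. If $j=s'$, this is impossible. Otherwise add to $\pi_j$ a term for $\gamma\ge j+1$ that is true in this world. Then set to 1 an unfixed variable in one more shallow test switch. The resulting $\pi_{j+1}$ satisfies the hypothesis for $j+1$ and forces $\gamma\ge j+1$. So (6.1) is false.

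*Proof of Claim:* In each deep switch, use (†) to fix completely, and turn on, every child touched by $\pi$. What remains of the switch is still wide.

Choose a polynomial $\tau$ with $2^\tau>|\mathcal G|$. For a set $J$ of unfixed shallow variables, let $G[J]$ result from $G$ by setting the variables in $J$ to 1 and the other unfixed shallow variables to 0. Apply Lemma 6.3 to the deep switches and to all $G[J]$ with $G\in\mathcal G$ and $|J|\le\tau$. We describe a world extending these restrictions as $(J,\eta)$, where $\eta$ assigns the surviving deep variables.

We first construct $\omega$, together with $\eta_0$ and a set $J$ of at most $\tau$ shallow code variables such that $(J,\eta_0)$ satisfies $G_\omega$.

In cases (B) and (C), start with $J=\emptyset$ and all deep switches off, and repair the codes. Call the result $\omega=(\emptyset,\eta_0)$. At most one upper switch of each code is on.

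In case (A), let $\eta_0$ turn all deep switches off. Since $j<s$, each code has a shallow switch in which $\pi$ puts no 1. For each $z$ independently, choose a random unfixed variable $v_z$ from such a switch in the code of $z$.

For $G\in\mathcal G$, call a sequence $(x_1,\dots,x_\tau)$ of unfixed shallow variables a *$G$-trail* if the following holds for every $0\le r<\tau$: $G$ is false at $(\{x_1,\dots,x_r\},\eta_0)$, and $x_{r+1}$ occurs unnegated in its first false clause. The entries of a trail are distinct. If $w$ bounds the widths, there are at most $w^\tau$ trails for each $G$, and they do not depend on the choice of the $v_z$. Each trail consists entirely of chosen variables with probability at most $M^{-\tau}$, where $M=2^{\Omega(n)}$ is the least number of choices for any $v_z$. Since $|\mathcal G|(w/M)^\tau<1$, we may fix a choice that contains no trail.

Repair $(\emptyset,\eta_0)$ by setting the variables $v_z$ to 1 where necessary. Call the result $\omega=(S,\eta_0)$. Now start from $J=\emptyset$. While $G_\omega$ is false at $(J,\eta_0)$, its first false clause is true at $(S,\eta_0)$, and so contains an unnegated variable of $S-J$. Add that variable to $J$. Since $S$ contains no trail, this stops with $|J|<\tau$.

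In all three cases $\omega$ is legal, $\mu(\omega)=j$, and at most $j+1$ shallow switches of each code are on. It remains to prove that $\delta(\omega)=0$.

Put $\omega_0=\omega$. Suppose that $l<m'$ and that $(J,\eta_l)$ satisfies $G_{\omega_l}$. Since $G_{\omega_l}[J]$ is simple, it is forced by the values of few variables in $\eta_l$. Without changing those variables, turn on one more deep test switch, and then repair the codes by means of their upper switches. This is possible by (†):

- In case (A), at most $l<m$ upper switches of a code are on, so another can be turned on.
- In case (B), at most $l+1\le m'<m$ are on, so another can be turned on.
- In case (C), the upper switches still have depth at least 2, so they can be changed in either direction.

The result is a legal world $\omega_{l+1}=(J,\eta_{l+1})$ that satisfies $G_{\omega_l}$. It also satisfies $G_{\omega_{l+1}}$, so the construction can continue.

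From $\omega_l$ to $\omega_{l+1}$, $\gamma$ is unchanged, $\delta$ does not decrease, and $\mu$ increases by one. By (6.1), $\delta$ increases strictly. Thus $\delta(\omega)+m'\le\delta(\omega_{m'})\le m'$, and $\delta(\omega)=0$. ∎

## 7 Conclusions

Our main result has a direct reading in terms of queries. Let $\mathrm P_{\mathrm{tt}}(m_1,\dots,m_k)$ be the class of sets decidable in polynomial time with one round of parallel queries, at most $m_j$ of them to $K_j$.

**Corollary 7.1** *Let $k>1$ and $m_k>0$. If increasing some $m_j$ by one does not enlarge $\mathrm P_{\mathrm{tt}}(m_1,\dots,m_k)$, then*
$$\mathrm P_{\mathrm{tt}}(m_1,\dots,m_k)=\mathrm D_k(m_{k-1},m_k)=\mathrm{coD}_k(m_{k-1},m_k).$$

**Proof:** We use the identity $\mathrm P_{\mathrm{tt}}(m_1,\dots,m_k)=\mathrm P\triangle\mathrm{SD}(m_1,\dots,m_k)$ (see [26]). For its nontrivial inclusion, let $g_l$ be the machine's output when the queries of levels at most $l$ are answered correctly and the rest are answered no. Starting from the answers that define $g_{l-1}$, change the answers to true level-$l$ queries to yes, one at a time. The greatest possible number of changes of output is a $\Sigma_l^p$-counter of height $m_l$, congruent to $g_{l-1}+g_l$. Adding these counters to the polynomial-time bit $g_0$ gives $g_k$ modulo 2.

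An extra query to any level can simulate an extra NP query. So the hypothesis gives statement 1 of Theorem 3.1 with $i=1$. ∎

Taking $m_1=\dots=m_{k-1}=0$ recovers $(*)$ for $k>1$. Relative to the oracle of Theorem 6.2 for $\mathrm D_k(m_{k-1},m_k)$, the hypothesis of the corollary holds and its conclusion fails for every earlier symmetric difference class.

We have not settled whether $(*)$ holds for $k=1$ with no advice and no additional assumption. By Proposition 6.1, a proof cannot relativize. By Theorem 5.1, a counterexample would imply both that $\mathrm{NE}\ne\mathrm{coNE}$ and that SAT has polynomial-size circuits at infinitely many lengths.

## References

[1] R. Beigel. Bounded queries to SAT and the Boolean hierarchy. *Theoretical Computer Science* 84, 1991.

[2] R. Beigel, M. Kummer, and F. Stephan. Approximable sets. *Information and Computation* 120, 1995.

[3] R. Book. Tally languages and complexity classes. *Information and Control* 26, 1974.

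[4] N. Bshouty, R. Cleve, R. Gavaldà, S. Kannan, and C. Tamon. Oracles and queries that are sufficient for exact learning. *Journal of Computer and System Sciences* 52, 1996.

[5] H. Buhrman, R. Chang, and L. Fortnow. One bit of advice. *STACS*, 2003.

[6] H. Buhrman and L. Fortnow. Two queries. *Journal of Computer and System Sciences* 59, 1999.

[7] J. Cai, T. Gundermann, J. Hartmanis, L. Hemachandra, V. Sewelson, K. Wagner, and G. Wechsung. The boolean hierarchy I: Structural properties. *SIAM Journal on Computing* 17, 1988.

[8] R. Chang and J. Kadin. The Boolean hierarchy and the polynomial hierarchy: A closer connection. *SIAM Journal on Computing* 25, 1996.

[9] R. Chang and S. Purini. Bounded queries and the NP machine hypothesis. *CCC*, 2007.

[10] K. Gajulapalli, S. Ghentiyala, Z. Li, and S. Saraogi. Downward self-reducibility in the total function polynomial hierarchy. Preprint, 2025.

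[11] J. Håstad. *Computational Limitations of Small-Depth Circuits*. MIT Press, 1987.

[12] E. Hemaspaandra, L. Hemaspaandra, and H. Hempel. A downward collapse within the polynomial hierarchy. *SIAM Journal on Computing* 28; arXiv:cs/9910007.

[13] E. Hemaspaandra, L. Hemaspaandra, and H. Hempel. Using the no-search easy-hard technique for downward collapse. arXiv:cs/0106037, 2001.

[14] R. Impagliazzo and A. Wigderson. P = BPP if E requires exponential circuits: Derandomizing the XOR lemma. *STOC*, 1997.

[15] E. Jeřábek. Dual weak pigeonhole principle, Boolean complexity, and derandomization. *Annals of Pure and Applied Logic* 129, 2004.

[16] J. Kadin. The polynomial time hierarchy collapses if the Boolean hierarchy collapses. *SIAM Journal on Computing* 17, 1988. Erratum in volume 20, 1991.

[17] K. Ko. Relativized polynomial time hierarchies having exactly $k$ levels. *SIAM Journal on Computing* 18, 1989.

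[18] J. Köbler, U. Schöning, and K. Wagner. The difference and truth-table hierarchies for NP. *RAIRO Theoretical Informatics and Applications* 21, 1987.

[19] O. Korten. The hardest explicit construction. *FOCS*, 2021.

[20] Z. Li. Symmetric exponential time requires near-maximum circuit size: Simplified, truly uniform. *STOC*, 2024.

[21] M. A. Mahmoud. An oracle relative to which the Boolean hierarchy collapses to its second level and $\Sigma_2^p\ne\Pi_2^p$. arXiv:2612.31912, 2026.

[22] M. Ogihara. Polynomial-time membership comparable sets. *SIAM Journal on Computing* 24, 1995.

[23] V. Selivanov. Fine hierarchies and Boolean terms. *Journal of Symbolic Logic* 60, 1995.

[24] V. R. Selvam. The two queries assumption and Arthur-Merlin classes. ECCC Report TR13-144, 2013.

[25] N. Thapen. Notes on switching lemmas. arXiv:2202.05651, 2022.

[26] K. Wagner. A note on parallel queries and the symmetric-difference hierarchy. *Information Processing Letters* 66, 1998.

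[27] C. Yap. Some consequences of non-uniform conditions on uniform classes. *Theoretical Computer Science* 26, 1983.

[28] If two queries equal one, the polynomial hierarchy collapses to one query. Manuscript in L. Fortnow's collection, github.com/fortnow/AI-Papers, 2026. Cited from [21].
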